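\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\bv}{\mathbf v}

\begin{document}
\title{Explicit remainders and exponentially small terms in short time kernel asymptotics for fractional rough differential equations\footnote{{\bf Mathematics Subject Classification}: 60L20, 60H07, 60G22, 41A60.
{\bf Keywords}: rough path theory, fractional Brownian motion, short time asymptotic expansion, Borel transform.}}
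\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the density of the solution of a rough differential equation driven by fractional Brownian motion with Hurst parameter $1/4<H\le 1/2$. Under the assumptions of the known off-diagonal expansion, we bound the remainder explicitly at every order. The bound is optimal in each Gevrey class. For real analytic coefficients which are elliptic at the starting point, we describe the density to every exponential order, with no assumption on the energy minimizers. It is a truncated Laplace transform of a distribution whose singularities lie at the critical values of the energy. For every $H<1/2$, an example shows that the truncation cannot be removed.
\end{abstract}

\section{Introduction}

Let $w$ be a $d$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H$, and let $V_0,\dots,V_d$ be smooth vector fields on $\R^n$. Under H\"ormander's condition at $a$, the solution of the rough differential equation (RDE)
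\begin{equation}\label{rde}
dy_t=\sum_{i=1}^d V_i(y_t)\,dw^i_t+V_0(y_t)\,dt,\qquad y_0=a,
\end{equation}
has a smooth density $p_t(a,a')$.

For $H=1/2$ this is a heat kernel, and its off-diagonal expansion as $t\searrow0$ is classical \cite{mol,bi,wa,ba}. For points in the cut locus see \cite{bbn,it,ns}. The case $H>1/2$ was treated in \cite{bo,ina1}. For $1/3<H\le1/2$, Inahama \cite{ina2} proved that
\begin{equation}\label{old}
p_t(a,a')\sim t^{-nH}e^{-s_0/t^{2H}}\bigl\{c_0+c_1t^{\lambda_1H}+c_2t^{\lambda_2H}+\cdots\bigr\}.
\end{equation}
Here $s_0$ is the least energy of a control leading from $a$ to $a'$. He assumed ellipticity at $a$, and uniqueness and non-degeneracy of the minimizer. Inahama and Naganuma \cite{in} extended \eqref{old} to $H>1/4$ and to H\"ormander's condition. Theirs is the strongest result on \eqref{old} that we know of. These theorems do not say how the remainder depends on the number of terms, and they do not see exponentially small corrections.

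The purpose of this paper is to determine both. We prove three theorems.
\begin{itemize}
\item Under the assumptions of \cite{in}, we give a remainder bound which is explicit in the order (Theorem \ref{thmA}).
\item For analytic coefficients which are elliptic at $a$, we describe $p_t(a,a')$ up to $O(e^{-R/t^{2H}})$ for \emph{every} $R$. All critical points of the energy enter, not only the minimizers, and they may be degenerate. Under H\"ormander's condition the same holds below the least energy of a singular control (Theorem \ref{thmB}).
\item The first result is essentially optimal, and the second is false with $R=\infty$ for every $H<1/2$ (Theorem \ref{thmC}).
\end{itemize}

For $H=1/2$ such questions can be approached through partial differential equations. On a closed Riemannian manifold the heat kernel is a Laplace transform of the wave kernel \cite{ka}, and the appearance of non-minimizing geodesics with their Morse indices goes back to \cite{cdv,ch}. Borel summability of heat kernel expansions was studied in \cite{ha,as}. Recently Li, Li and Tang \cite{llt} proved local Gevrey estimates on analytic Riemannian manifolds and studied the Borel singularities; see also \cite{ta}. For a class of oscillatory integrals on Hilbert spaces see \cite{rez}. When $H\ne1/2$, neither a heat equation nor the semigroup property is available.

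Our proof splits $w$ into finitely many modes and a rest. Reductions to finite dimension near a minimum of a Gaussian Laplace integral are well known \cite{er,ks}. So is the description of a finite dimensional Laplace integral through integrals over level sets \cite{mal}. The point here is that the Gaussian tail of the rest improves without limit as modes are added, while the estimates for the Lyons-It\^o map do not deteriorate. As a result, the Borel transform of the integral over the rest converges in an arbitrarily large disc.

Section \ref{s2} contains the statements. In Section \ref{s3} we estimate all derivatives of the Lyons-It\^o map. In Section \ref{s4} we reduce the density to a finite dimensional integral. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{s5}, and Theorem \ref{thmC} in Section \ref{s6}.

\section{Setting and main results}\label{s2}

\subsection{Setting}

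Throughout, $1/4<H\le1/2$ and $V_0,\dots,V_d\in C_b^\infty$. Equation \eqref{rde} is driven by the canonical lift $\bw$ of $w$. We write $\sigma=[V_1,\dots,V_d]$ and $b=V_0$.

Let $\cH$ be the Cameron-Martin space of fBm on $[0,1]$, and let $I(h)=\|h\|_\cH^2/2$ be the energy. For $h\in\cH$, let $\phi$ solve the Young equation $d\phi_s=\sigma(\phi_s)dh_s$ with $\phi_0=a$, and set $\Phi(h)=\phi_1$. We fix $a'$ such that $K=\Phi^{-1}(a')$ is not empty. We call $h\in K$ \emph{singular} if $D\Phi(h):\cH\to\R^n$ is not onto. Set
\[
s_0=\inf_K I,\qquad s_*=\inf\{I(h)\mid h\in K\text{ is singular}\}\in[s_0,\infty].
\]
Both infima are attained when finite (see Section \ref{s31}).

The non-singular points of $K$ form a Hilbert manifold. A critical point $\gamma$ of $I$ on this manifold will be called a \emph{geodesic}. It is \emph{non-degenerate} if its Hessian has trivial kernel. The Morse index of the Hessian is denoted by $\operatorname{ind}\gamma$. Finally,
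\[
\Sigma=\{I(\gamma)\mid \gamma\text{ is a geodesic}\}\cap[s_0,s_*).
\]

\subsection{Assumptions}

The assumptions of \cite{ina2} are the following.
\begin{description}
\item[(A1)] $V_1(a),\dots,V_d(a)$ span $\R^n$.
\item[(A2)] $I$ has exactly one minimizer $\bar\gamma$ on $K$.
\item[(A3)] The Hessian of $I|_K$ at $\bar\gamma$ is positive on non-zero tangent vectors.
\end{description}
In \cite{in}, the first of them is replaced by a weaker one.
\begin{description}
\item[(A1)$'$] $V_1,\dots,V_d$ and their iterated Lie brackets with $V_0,\dots,V_d$ span $\R^n$ at $a$. Moreover, no minimizer is singular, that is, $s_0<s_*$.
\end{description}
Note that {\bf (A1)} implies {\bf (A1)$'$} with $s_*=\infty$. Indeed, $D\Phi(h)k=\int_0^1J_1J_s^{-1}\sigma(\phi_s)dk_s$, where $J$ is the Jacobian of the flow. A covector which annihilates the range of $D\Phi(h)$ annihilates the integrand at $s=0$, and hence is zero.

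\subsection{Weight sequences}

A \emph{weight sequence} is a log-convex sequence $1=M_0=M_1\le M_2\le\cdots$. We fix one such that for every compact $L\subset\R^n$ there is $C$ with
\begin{equation}\label{weight}
\sup_L|\nabla^jV_i|\le C^{j+1}j!\,M_j\qquad(j\ge0,\ 0\le i\le d).
\end{equation}
This is no restriction, since the ratios $M_{j+1}/M_j$ may increase as fast as we like. The choice $M_j=j!^{\varsigma-1}$ gives the Gevrey class of order $\varsigma\ge1$. Real analytic vector fields correspond to $M_j\equiv1$.

\subsection{Statement of the main results}

\begin{tm}\label{thmA}
Assume {\bf (A1)$'$}, {\bf (A2)} and {\bf (A3)}. There are functions $\alpha_j(\theta)$ and a constant $C$ such that, for all $k\ge0$ and $0<t\le1$,
\begin{equation}\label{mainA}
\Bigl|t^{nH}e^{s_0/t^{2H}}p_t(a,a')-\sum_{j<k}\alpha_j(t^{1-2H})\,t^{2Hj}\Bigr|
\le C^{k+1}\,k!\,M_{2k+7}\,t^{2Hk}.
\end{equation}
For some $\beta\in\R$, each $e^{-\beta\theta}\alpha_j(\theta)$ is a real polynomial of degree at most $2j$. Moreover, $\alpha_0>0$.
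\end{tm}

Expanding the $\alpha_j$ in powers of $\theta$, we recover \eqref{old}, with all $\lambda_i$ in $2\mathbb N+(H^{-1}-2)\mathbb N$, where $\mathbb N=\{0,1,\dots\}$. In the Gevrey class of order $\varsigma$, the right hand side of \eqref{mainA} is at most $C^{k+1}k!^{2\varsigma-1}t^{2Hk}$ with a larger $C$. The best choice of $k$ then gives the relative error $O(\exp(-c\,t^{-2H/(2\varsigma-1)}))$.

The next theorem uses neither {\bf (A2)} nor {\bf (A3)}.

\begin{tm}\label{thmB}
Assume {\bf (A1)$'$} and let $V_0,\dots,V_d$ be real analytic. Then $\Sigma$ has no accumulation point in $[s_0,s_*)$. There are distributions $W_\theta$ on $(-\infty,s_*)$, holomorphic in $\theta\in\mathbb C$, real for real $\theta$, and zero on $(-\infty,s_0)$, with the following properties.

{\rm (i)} $W_\theta(s)$ is analytic in $(s,\theta)$ for $s\notin\Sigma$. For every $R\in(s_0,s_*)\setminus\Sigma$, as $t\searrow0$,
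\begin{equation}\label{mainB}
t^{nH}p_t(a,a')=\frac1{t^{2H}}\int_{-\infty}^Re^{-s/t^{2H}}\,W_{t^{1-2H}}(s)\,ds+O\bigl(e^{-R/t^{2H}}\bigr).
\end{equation}
In particular, under {\bf (A1)} this holds for arbitrarily large $R$.

{\rm (ii)} Let $c\in\Sigma$. On each side of $c$ and close to it, $W_\theta(s)$ is a finite sum of terms $|s-c|^\rho(\log|s-c|)^l\,g(s,\theta)$. Here $\rho\in\mathbb Q$, $l\in\mathbb N$, and $g$ is holomorphic on the product of a disc around $c$ with $\mathbb C$.

{\rm (iii)} Suppose that all geodesics of energy $c\in\Sigma$ are non-degenerate. Then there are finitely many, and near $c$ the distribution $W_\theta$ is the function
\[
W_\theta(s)=1_{\{s>c\}}\,g_1(s,\theta)-\frac{\log|s-c|}{\pi}\,g_2(s,\theta)+g_3(s,\theta),
\]
with $g_1,g_2,g_3$ holomorphic as in {\rm (ii)}. For real $\theta$ there are numbers $\alpha_\gamma(\theta)>0$ such that
\[
g_1(c,\theta)+i\,g_2(c,\theta)=\sum_{I(\gamma)=c}i^{\operatorname{ind}\gamma}\,\alpha_\gamma(\theta).
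\]

{\rm (iv)} If {\bf (A2)} and {\bf (A3)} hold, then near $s_0$
\[
W_\theta(s)=1_{\{s>s_0\}}\sum_{k\ge0}\frac{\alpha_k(\theta)}{k!}(s-s_0)^k .
\]
\end{tm}

The integral in \eqref{mainB} is a distributional pairing. It makes sense because $W_\theta$ is analytic near $R$.

In view of the Riemannian case, one would like to take $R=\infty$ in \eqref{mainB} and have no error at all. Part (ii) of the last theorem disproves this. When $V_0=0$, the $\alpha_k$ and $W_\theta$ do not depend on $\theta$.

\begin{tm}\label{thmC}
{\rm (i)} For every $H\in(1/4,1/2]$ and every weight sequence, there are a uniformly elliptic equation with $V_0=0$ and points $a\neq a'$ which satisfy \eqref{weight}, {\bf (A2)}, {\bf (A3)} and
\[
\limsup_{k\to\infty}\Bigl(\frac{|\alpha_k|}{k!\,M_{2k}}\Bigr)^{1/k}>0 .
\]

{\rm (ii)} Let $1/4<H<1/2$. On $\R^2$ with coordinates $(u,v)$, take $a=(\pi/2,0)$, $V_0=0$ and
\[
V_1=(1+\cos u)\,\partial_u-\sin u\sin v\,\partial_v,\qquad V_2=\tfrac12\sin u\,(1+\cos v)\,\partial_v .
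\]
There is $a'\ne a$ for which {\bf (A1)}--{\bf (A3)} hold, but $p_t(a,a')$, as a function of $\lambda=t^{-2H}$, has no holomorphic extension of exponential type to any half-plane $\operatorname{Re}\lambda>c$.
\end{tm}

\begin{re}
(1) In a Gevrey class, $M_{2k+7}\le C^{k+1}M_{2k}$. Hence \eqref{mainA} is optimal there up to the value of $C$. For a general weight sequence it is optimal up to $C$ and the shift of the index by $7$.

(2) Let $W$ be a distribution supported in $[0,\infty)$ such that $e^{-cs}W$ is tempered for some $c$. Its Laplace transform is polynomially bounded in a right half-plane. So in Theorem \ref{thmC} (ii), no such $W$ makes \eqref{mainB} an identity with $R=\infty$ for small $t$. We do not know whether an exact formula holds for uniformly elliptic equations. We also make no claim about $s\geq s_*$.

(3) By Theorem \ref{thmB} (i) and (iv), the Borel transform of $\sum\alpha_k(\theta)t^{2Hk}$ continues analytically up to the second smallest element $s_1$ of $\Sigma\cup\{s_*\}$. Thus the $\alpha_k$ alone determine $p_t(a,a')$ up to $O(e^{-R/t^{2H}})$ for every $R<s_1$.

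(4) If $V_0=0$, then \eqref{mainB} determines $W$ (see Section \ref{s53}). Suppose that a level $c\in\Sigma$ carries a single geodesic, which is non-degenerate. By (iii), $c$ and the Morse index modulo $4$ can then be read off from the function $t\mapsto p_t(a,a')$.
\end{re}

\section{Derivative estimates for the Lyons-It\^o map}\label{s3}

\subsection{Notations}\label{s31}

Fix $p\in(3,4)$ with $p>1/H$, and $q$ with $(H+1/2)^{-1}<q<4/3$. Then $1/p+1/q>1$. Set $\cQ=C_0^{q\text{-var}}([0,1],\R^d)$. By \cite{fv06}, bounded subsets of $\cH$ are bounded in $q'$-variation for every $q'>(H+1/2)^{-1}$. They are also equicontinuous. By interpolation, the embedding $\cH\hookrightarrow\cQ$ is compact. Since $\Phi$ and $D\Phi$ are continuous on $\cQ$, the set $K$ and its singular part are weakly sequentially closed. This is why $s_0$ and $s_*$ are attained.

For a geometric $p$-rough path $\bx$, we write $x$ for the underlying path and $\|\bx\|$ for the homogeneous $p$-variation norm. The dilation by $\zeta\in\R$ is $\zeta\bx$, and the Young translation by $h\in\cQ$ is $\bx+h$. We have \cite[Section 9.4]{fvbk}
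\begin{equation}\label{transl}
\|\bx+h\|\le C(\|\bx\|+\|h\|_\cQ).
\end{equation}
Let $\Phi(\bx,\mu)$ be the value at time $1$ of the solution of $dy=\sigma(y)d\bx+\mu\, b(y)ds$, $y_0=a$. By self-similarity, $y_t$ has the same law as
\begin{equation}\label{scal}
Y=\Phi(\ve\bw,\theta\ve^2)\qquad\text{with}\quad\ve=t^H,\quad\theta=t^{1-2H}.
\end{equation}
We treat $\ve$ and $\theta$ as independent parameters, and always write $\hbar=\ve^2$. For $t\le1$, the value of $\theta$ in \eqref{scal} lies in $[0,1]$.

\subsection{Calculus with a weight sequence}

Let $\nu\in\mathbb N$. A family of smooth maps $F$ between open sets of Banach spaces is \emph{of class $[\nu]$} if
\[
\|D^jF(x)\|\le C^{j+1}j!\,M_{j+\nu}\qquad(j\ge0)
\]
with one $C$ for all $F$ and $x$. The derivatives $DF$ are then of class $[\nu+1]$. If $M_j\equiv1$ and the domains are balls, the maps extend holomorphically and boundedly to complex neighborhoods of a fixed width. The following lemma is of a classical type; cf.\ \cite{ya}.

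\begin{lm}\label{calc}
{\rm (i)} The class $[\nu]$ is stable under composition and under bounded bilinear operations.

{\rm (ii)} Let $G$ be of class $[\nu]$, and let $y$ be a bounded smooth map with $G(x,y(x))=0$. If $D_yG(x,y(x))^{-1}$ is uniformly bounded, then $y$ is of class $[\nu]$.

{\rm (iii)} Let $T$ be a real function on an interval with $|T^{(j)}|\le L\,C_0^j\,j!\,M_{j+\nu}$ for $j\ge1$. Then, for $0<\eta\le1$,
\[
|(e^{-T})^{(j)}|\le(CC_0/\eta)^j\,j!\,M_{j+\nu}\,e^{-T+\eta L},
\]
where $C$ depends only on $\nu$ and the weight sequence.
\end{lm}

\begin{proof}
Since $M_{j+\nu}M_\nu^{j-1}M_{\nu+1}^{-j}$ is again a weight sequence, we may assume $\nu=0$. The sequence $\log M_{j+1}$ is convex and vanishes at $j=0$, so it is superadditive. Hence
\begin{equation}\label{lc}
M_lM_{i_1}\cdots M_{i_l}\le M_{i_1+\cdots+i_l}\qquad(i_1,\dots,i_l\ge1).
\end{equation}
Write $F_j=\|D^jF\|/j!$. Fa\`a di Bruno's formula gives
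\[
(F\circ G)_j\le\sum_{l\geq1}F_l\sum_{i_1+\dots+i_l=j}G_{i_1}\cdots G_{i_l}.
\]
Together with \eqref{lc}, this proves (i).

For (ii), put $Z(x)=(x,y(x))$ and differentiate $G\circ Z=0$. We get $Z_1\le C$ and $Z_j\le\sum_{l\ge2}C^lM_l\sum Z_{i_1}\cdots Z_{i_l}$ for $j\ge2$. By \eqref{lc} and induction, $Z_j\le M_jc_j$, where $c(x)=\sum_{j\ge1}c_jx^j$ solves $c=Cx+\sum_{l\ge2}C^lc^l$. This series has a positive radius of convergence.

In (iii), the same formula bounds $|(e^{-T})^{(j)}|/j!$ by $e^{-T}M_j$ times the $j$th Taylor coefficient of $\exp(LC_0x/(1-C_0x))$. All these coefficients are non-negative, so it suffices to evaluate at $x=\eta/(2C_0)$.
\end{proof}

\subsection{Main estimate of this section}

\begin{pr}\label{ito}
Let $L>0$. On the ball of radius $L$ in $\R\times\cQ\times\R$, the maps
\[
(\zeta,h,\mu)\mapsto\Phi(\zeta\bx+h,\mu),\qquad\|\bx\|\le1,
\]
form a family of class $[3]$. Moreover, with $\phi$ and $J$ associated with $h$,
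\begin{equation}\label{first}
\partial_\zeta|_{\zeta=0}\,\Phi(\zeta\bx+h,0)=\int_0^1J_1J_s^{-1}\sigma(\phi_s)\,dx_s\qquad\text{(Young integral)}.
\end{equation}
\end{pr}

\begin{proof}
Fix a point $(\zeta,h,\mu)$ and a unit vector $(\zeta',h',\mu')$. Let $\mathbf X$ be the Young pairing of $\bx$ with $h$, $h'$ and the path $s\mapsto s$. On the line through the point in this direction, the equation reads $dy=F(\tau,y)d\mathbf X$, where $|\tau|<1$ and
\[
F(\tau,\cdot)=\bigl[(\zeta+\tau\zeta')\sigma,\ \sigma,\ \tau\sigma,\ (\mu+\tau\mu')b\bigr].
\]
After a time change, $\mathbf X$ is $1/p$-H\"older with norm bounded in terms of $L$.

Fix $\alpha\in(1/4,1/p)$. Let $\mathcal D$ be the Banach space of $\alpha$-H\"older paths $Z=(z,z',z'')$ controlled by $\mathbf X$. We use the following standard facts on controlled paths (see \cite{gu,bg}). Their constants depend on $\mathbf X$ only through its norm.
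\begin{itemize}
\item[(a)] Multiplication and integration against $\mathbf X$ are bounded on $\mathcal D$.
\item[(b)] If $Z$ stays in a bounded set of $\mathcal D$, then $\|g(Z)\|_{\mathcal D}\le C\|g\|_{C^3}$. The last norm is taken on a ball containing the range of $z$.
\item[(c)] An RDE with $C_b^\infty$ coefficients has a unique solution in $\mathcal D$, with a bound in terms of finitely many derivatives of the coefficients. For $A$ in a bounded set of $\mathcal D$, the linear equation $Z=U+\int AZ\,d\mathbf X$ has a unique solution, and $\|Z\|_{\mathcal D}\le C\|U\|_{\mathcal D}$. Both statements come from Picard iteration on short intervals.
\end{itemize}
By (a), (b) and Taylor's formula with integral remainder, $Z\mapsto g(Z)$ is smooth on $\mathcal D$ for smooth $g$. Its $j$th derivative is multiplication by $\nabla^jg(Z)$, and has norm at most $C^{j+1}\|\nabla^jg\|_{C^3}$. By \eqref{weight}, the map
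\[
G(\tau,Z)=Z-a-\int F(\tau,Z)\,d\mathbf X
\]
is therefore of class $[3]$ on bounded sets. By (c), its zero $Z(\tau)$ and the inverse of $D_ZG$ at that zero are uniformly bounded. The implicit function theorem and Lemma \ref{calc} (ii) show that $\tau\mapsto Z(\tau)$ is of class $[3]$.

The same argument with several directions gives smoothness on every finite dimensional affine subspace. By polarization, the bounds along lines give bounds for the $j$-linear derivatives, at the cost of a factor $e^j$. Taylor's formula then yields Fr\'echet smoothness. This proves the first assertion.

Formula \eqref{first} is the variation of constants formula when $x$ is smooth. Both sides are continuous in $\bx$. For the left side, this is because it is a locally uniform limit of difference quotients.
\end{proof}

\section{Reduction to a finite dimensional integral}\label{s4}

In this section we assume {\bf (A1)$'$} and fix $s_0<R_0<R_1<R_2<s_*$.

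Choose an orthonormal basis of $\cH$ which consists of continuous linear functionals of $w$. Let $E$ be the span of its first $N$ vectors, where $N-n=2\ell$ is positive and even. Set
\[
\kappa=\sup\{\|h\|_\cQ\mid h\in E^\perp,\ \|h\|_\cH\le1\}.
\]
Since $\cH\hookrightarrow\cQ$ is compact, $\kappa\to0$ as $N\to\infty$. We always assume that $N$ is large. It is essential that \emph{until $E$ is fixed in \eqref{fixE}, the constants $C$, $C_1$, $c_i$, $\delta$, $\delta_i$ do not depend on $E$}.

\subsection{Coordinates near $K$}

There is $c_0>0$ such that $D\Phi(h)D\Phi(h)^*\ge2c_0$ whenever $I(h)\le R_2$ and $|\Phi(h)-a'|\le c_0$. Otherwise a weak limit would be a singular point of $K$ with energy at most $R_2$. Let $\Phi_E=\Phi|_E$. On $\{I\le R_2\}$, the restriction of $D\Phi$ to $E^\perp$ has norm at most $C\kappa$. Hence the right inverse
\[
B=D\Phi_E^*\,(D\Phi_ED\Phi_E^*)^{-1}:\R^n\to E
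\]
and its derivative are bounded by $C$ on $\{x\in E\mid I(x)\le R_2,\ |\Phi(x)-a'|\le c_0\}$. Set
\[
\cM=\{m\in E\cap K\mid I(m)<R_1\},\qquad\Theta(m,u)=m+B(m)u\quad(u\in\R^n).
\]
Then $\cM$ is a submanifold of $E$ of dimension $2\ell$, and the range of $B(m)$ is its normal space. Its volume measure is denoted by $dm$. The constructions below also work with $R_2$ in place of $R_1$. So our functions are defined on a neighborhood of the compact set $\overline\cM$ in $E\cap K$.

\begin{lm}\label{tube}
If $\delta_1$ is small, $\Theta$ is a diffeomorphism from $\cM\times\{|u|<\delta_1\}$ onto an open set $\mathcal T\subset E$. There is $c_1>0$ such that $\mathcal T$ contains every $x\in E$ with $I(x)\le R_0$ and $|\Phi(x)-a'|\le c_1$.
\end{lm}

\begin{proof}
For $m,m'\in\cM$, Taylor's formula gives $|D\Phi(m)(m-m')|\le C\|m-m'\|_\cH^2$. If $\Theta(m,u)=\Theta(m',u')$, it follows that
\[
\|m-m'\|_\cH^2=\la B(m')u'-B(m)u,\,m-m'\ra_\cH\le C\delta_1\|m-m'\|_\cH^2 .
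\]
So $\Theta$ is injective. Similarly, if $(v,u')$ is in the kernel of $D\Theta$, pairing with the tangent vector $v$ gives $\|v\|_\cH^2\le C\delta_1\|v\|_\cH^2$. So $\Theta$ is a local diffeomorphism.

Start the flow $\dot x=-B(x)(\Phi(x)-a')$ from a point $x$ as in the statement. Along it $\Phi-a'$ decays exponentially, so the trajectory has length at most $Cc_1$ and ends in $E\cap K$. For small $c_1$, a point $m$ of $E\cap K$ nearest to $x$ thus lies in $\cM$. Then $x-m=B(m)u$ with $|u|\le Cc_1<\delta_1$.
\end{proof}

Let $m\in\cM$ and $\bv=\zeta\bx+h$ with $\|\bx\|\le1$. Consider the equation
\begin{equation}\label{impl}
\Phi(\bv+\Theta(m,u),\mu)=a'',\qquad|u|<\delta_1,
\end{equation}
in the range
\begin{equation}\label{range}
|\zeta|,\ \|h\|_\cQ,\ |\mu|,\ |a''-a'|<3\delta .
\end{equation}
We fix $\delta_1$ small, and then $\delta<1/3$ much smaller. By Proposition \ref{ito}, the $u$-derivative $\partial_u\Phi$ of the left side of \eqref{impl} is within $1/2$ of the identity. Its value at $u=0$ is within $C\delta$ of $a''$. Hence \eqref{impl} has a unique solution $u=u(m,\bv,\mu;a'')$. At this solution we set
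\[
S(m,\bv,\mu;a'')=I(\Theta(m,u)),\qquad
\cJ(m,\bv,\mu;a'')=\frac{\operatorname{Jac}\Theta(m,u)}{\det\partial_u\Phi}>0 .
\]
We omit $a''$ when it equals $a'$. These functions have the following properties, uniformly in $\bx$.
\begin{itemize}
\item[(P1)] For fixed $m$, each derivative of $S$ in $(\zeta,h,\mu,a'')$ is bounded independently of $m$ and $E$.
\item[(P2)] As functions of all variables, $S$ is of class $[4]$ and $\cJ$ is of class $[5]$, with constants which may depend on $E$.
\item[(P3)] Suppose $M_j\equiv1$. Then $S$ and $\cJ$ extend to bounded holomorphic functions of $m\in U$ and of complex variables in the range \eqref{range}. Here $U$ is a complex neighborhood of $\overline\cM$ which may depend on $E$. The bound for $S$ does not depend on $E$.
\end{itemize}
Property (P1) follows from Proposition \ref{ito} and the bound for $B$. For (P2) we use Lemma \ref{calc}. The manifold $\cM$ has charts of class $[3]$, the map $B$ is of class $[4]$, and $\operatorname{Jac}\Theta$ involves one derivative of $B$. For (P3), take $\delta_1$ and $\delta$ small compared with the width of the holomorphic extension given by Proposition \ref{ito}. Take $U$ so thin that $B$ extends to it with twice its real bound. The contraction which solves \eqref{impl} then works for complex variables. Finally, $\operatorname{Jac}\Theta$ is a polynomial in $u$, so it puts no restriction on $\delta$.

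\subsection{The phase}

Let $\mathcal O=\{h\in E^\perp\mid\|h\|_\cH<\delta/\kappa\}$. By (P1), the function $h\mapsto S(m,h,0)$ on $\mathcal O$ has gradient at most $C\kappa$ and Hessian at most $C\kappa^2$, both with respect to the norm of $\cH$. Hence $I(h)+S(m,h,0)$ is uniformly convex in $h$. By the contraction principle, it has a unique critical point $h_m$, and $\|h_m\|_\cH\le C\kappa$. Define
\[
f(m)=I(h_m)+S(m,h_m,0).
\]
By Lemma \ref{calc}, $h_m$ and $f$ are of class $[5]$ in $m$.

\begin{lm}\label{phase}
The set $\{m\in\cM\mid f(m)\le R_0\}$ is compact, and $\min f=s_0$. The critical points of $f$ in this set correspond bijectively to the geodesics of energy at most $R_0$. The correspondence preserves the critical value, the index and the nullity.
\end{lm}

\begin{proof}
We have $S(m,0,0)=I(m)$, so $|f-I|\le C\kappa^2$ on $\cM$. This gives the compactness.

The map $(m,h)\mapsto\Theta(m,u(m,h,0))+h$ is a diffeomorphism from $\cM\times\mathcal O$ onto the open subset $K\cap(\mathcal T+\mathcal O)$ of $K$. This subset contains $K\cap\{I\le R_0\}$. Indeed, let $x+h$ be such a point, with $x\in E$ and $h\in E^\perp$. Then $|\Phi(x)-a'|\le C\kappa$, and Lemma \ref{tube} applies.

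In these coordinates the energy is $I(h)+S(m,h,0)$. Its critical points are the pairs $(m,h_m)$ with $df(m)=0$. In the coordinates $(m,h-h_m)$, its Hessian at such a point is the direct sum of the Hessian of $f$ and a positive definite form.
\end{proof}

By Proposition \ref{ito}, Lemma \ref{tube} and \eqref{transl}, there is $\delta_0\in(0,\delta)$ with the following property.
\begin{itemize}
\item[(P4)] Let $x\in E$ with $I(x)\le R_0$. If $\|\bv\|$, $|\mu|$ and $|\Phi(\bv+x,\mu)-a'|$ are all less than $\delta_0$, then $x\in\mathcal T$, and $\|\bv-h_m\|<\delta$ for all $m$.
\end{itemize}

\subsection{The amplitude}

Write $w=\xi+z$, where $\xi$ is the projection of $w$ onto $E$. Almost surely, $\bw(w+h)=\bw(w)+h$ for all $h\in\cH$ \cite[Lemma 15.58]{fvbk}. Hence $\bz=\bw-\xi$ is the canonical lift of $z$. It is independent of $\xi$, and it has the same law as its dilation by $-1$.

\begin{lm}\label{tail}
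There is $c_2>0$ such that $\E[\exp(c_2\kappa^{-2}\|\bz\|^2)]<\infty$.
\end{lm}

\begin{proof}
We argue as in \cite{fo}. By \eqref{transl}, almost surely $\|\bz(w+h)\|\le C(\|\bz(w)\|+\kappa\|h\|_\cH)$ for all $h\in\cH$. Let $L$ be a median of $\|\bz\|$. Borell's inequality gives $\mathbb P(\|\bz\|>C(L+\kappa x))\le e^{-x^2/2}$ for $x>0$.
\end{proof}

Put $\hat S(\ve)=S(m,\ve\bz+h_m,\theta\ve^2)$ and
\[
T(m,\ve)=\int_0^1(1-\tau)\hat S''(\tau\ve)\,d\tau,\qquad
\Psi(m,\ve)=e^{-T(m,\ve)}\,\cJ(m,\ve\bz+h_m,\theta\ve^2).
\]
Let $r=\max\{1,|\theta|^{1/2},\|\bz\|\}$. We apply (P1)--(P3) with $\bx=r^{-1}\bz$, $\zeta=\ve r$ and $\mu=\zeta^2\theta/r^2$. For $|\ve|r\le2\delta$, this shows that $T/r^2$ and the factor $\cJ$ are of class $[7]$ in $(m,\zeta)$, uniformly in $\bz$ and $\theta$. It also shows that
\begin{equation}\label{Tbound}
|T(m,\ve)|\le C_1r^2\qquad(|\ve|r\le2\delta).
\end{equation}
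If $M_j\equiv1$, then after shrinking $U$, \eqref{Tbound} holds for $m\in U$ and complex $\ve$ and $\theta$.

Since $C_1$ and $\delta_0$ do not depend on $E$, Lemma \ref{tail} allows us to fix $E$ so that
\begin{equation}\label{fixE}
\E\bigl[e^{\Lambda\|\bz\|^2}\bigr]<\infty,\qquad\Lambda=C_1+2+2R_0/\delta_0^2 .
\end{equation}
From now on, constants may depend on $E$. For real $\theta$, define
\begin{align}
A(m,\hbar,\theta)&=\E\bigl[\Psi(m,\ve)1_{\{\ve r<\delta\}}\bigr],\nonumber\\
P(\hbar,\theta)&=(2\pi\hbar)^{-N/2}\int_\cM e^{-f(m)/\hbar}A(m,\hbar,\theta)\,dm.\label{defP}
\end{align}

\subsection{Localization}

We need one fact from Malliavin calculus. Let $Y$ be as in \eqref{scal}. Its Sobolev norms are bounded for $t\le1$. Under {\bf (A1)$'$}, every moment of the inverse of its Malliavin determinant is bounded by a constant times a negative power of $t$. This is the Kusuoka-Stroock type estimate of \cite[Section 5]{in}; under {\bf (A1)} and $H>1/3$, see also \cite[Propositions 4.1 and 4.2]{ina2}. By the integration by parts formula, for every $L\in\mathbb N$ there is $C_L$ such that
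\begin{equation}\label{KS}
\sup_{a''}|\nabla^L_{a''}\,p_t(a,a'')|\le C_L\,t^{-C_L}\qquad(0<t\le1).
\end{equation}

\begin{pr}\label{local}
Let $R<R_0$. Then, as $t\searrow0$,
\[
p_t(a,a')=P(t^{2H},t^{1-2H})+O(e^{-R/t^{2H}}).
\]
If $\tilde P$ is constructed from other choices with $\tilde R_0\ge R_0$, then $P(\hbar,\theta)-\tilde P(\hbar,\theta)=O(e^{-R/\hbar})$ for each fixed real $\theta$.
\end{pr}

\begin{proof}
Let $\theta$ stay in a bounded set and let $\ve$ be small. Then $\{\ve r<\delta\}=\{\|\ve\bz\|<\delta\}$. Let $\mathbb B$ be the ball of radius $\delta_0$ around $a'$. Let $\Omega$ be the event that $\ve\xi=\Theta(m,u)\in\mathcal T$ and $\|\ve\bz-h_m\|<\delta$. Since $Y=\Phi(\ve\bz+\ve\xi,\theta\ve^2)$, (P4) and \eqref{fixE} give
\begin{equation}\label{bad}
\mathbb P(Y\in\mathbb B,\,\Omega^c)\le\mathbb P(I(\ve\xi)>R_0)+\mathbb P(\|\ve\bz\|\ge\delta_0)\le C\hbar^{-N/2}e^{-R_0/\hbar}.
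\end{equation}

Given $\bz$, the vector $\ve\xi$ has the density $(2\pi\hbar)^{-N/2}e^{-I(x)/\hbar}$. We change variables from $x$ to $(m,u)$, and then from $u$ to $a''$ by \eqref{impl}. This shows that the measure $\mathbb P(Y\in\cdot\,,\Omega)$ has on $\mathbb B$ the density
\[
\pi(a'')=(2\pi\hbar)^{-N/2}\int_\cM\E\Bigl[\bigl(e^{-S/\hbar}\cJ\bigr)(m,\ve\bz,\theta\ve^2;a'')\,1_{\{\|\ve\bz-h_m\|<\delta\}}\Bigr]dm .
\]
The indicator does not depend on $a''$, and $S\ge0$. Hence $|\nabla^L\pi|\le C_L\hbar^{-N/2-L}$ on $\mathbb B$.

We claim that $\pi(a')=P(\hbar,\theta)$. Fix $m$. By \eqref{impl} and \eqref{first}, $\hat S'(0)$ is a linear functional of $z$ which is continuous in $p$-variation. On $E^\perp$ this functional equals $-\la h_m,\cdot\ra_\cH$, because $h_m$ is a critical point of $I+S$. So $\hat S'(0)=-\la h_m,w\ra$ almost surely. Now shift $w$ by $h_m/\ve$. By the Cameron-Martin formula, the exponent in $\pi(a')$ becomes
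\[
-\hbar^{-1}\bigl\{\hat S(\ve)+\ve\la h_m,w\ra+I(h_m)\bigr\}=-f(m)/\hbar-T(m,\ve).
\]
The indicator becomes $1_{\{\|\ve\bz\|<\delta\}}$. This proves the claim.

For a smooth function $g$ on $\mathbb B$ and $0<\varrho<\delta_0$, we have
\begin{equation}\label{interp}
|g(a')|\le C_L\Bigl(\varrho^{-n}\|g\|_{L^1(\mathbb B)}+\varrho^L\sup_{\mathbb B}|\nabla^Lg|\Bigr).
\end{equation}
To see this, integrate $g$ against a mollifier of width $\varrho$ whose moments of orders $1,\dots,L-1$ vanish. Take $g=p_t(a,\cdot)-\pi$. Its $L^1$ norm is bounded by \eqref{bad}, and its derivatives are bounded by powers of $1/\hbar$ thanks to \eqref{KS}. Choose $\varrho=e^{-\eta/\hbar}$ with $0<n\eta<R_0-R$, and then $L$ with $L\eta>R$. This gives the first assertion. The second follows in the same way from $g=\pi-\tilde\pi$ on the smaller of the two balls.
\end{proof}

\section{Off-diagonal short time asymptotics}\label{s5}

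\subsection{Proof of Theorem \ref{thmA}}

Fix any $R_0\in(s_0,s_*)$, and let $\theta\in[0,1]$. By Lemma \ref{phase}, $f$ has a unique minimum point $m_0$, and it is non-degenerate. Take a small chart $v\mapsto m(v)$, $|v|<\delta_2$, with $m(0)=m_0$ and $f(m(v))\ge s_0+2c|v|^2$ for some $c>0$.

By \eqref{Tbound} and \eqref{fixE}, $A$ is bounded. So the complement of the chart contributes $O(e^{-c'/\hbar})$ to $\hbar^{n/2}e^{s_0/\hbar}P$, for some $c'>0$. In the chart we substitute $\ve v$ for $v$ and obtain
\begin{equation}\label{resc}
\hbar^{n/2}e^{s_0/\hbar}P(\hbar,\theta)=(2\pi)^{-N/2}\int_{\R^{2\ell}}\E[F(\ve)]\,dv+O(e^{-c'/\hbar}).
\end{equation}
Here $F=e^{-\tilde T}\tilde\cJ$ if $|\ve v|<\delta_2$ and $|\ve|r<\delta$, and $F=0$ otherwise. The exponent is
\[
\tilde T(\ve)=\ve^{-2}\{f(m(\ve v))-s_0\}+T(m(\ve v),\ve),
\]
and $\tilde\cJ$ is the factor $\cJ$ of $\Psi(m(\ve v),\ve)$ times the volume density of the chart.

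Put $\varrho=r+|v|$. The second derivative of $f$ is of class $[7]$, and so are $T/r^2$ and $\cJ$. Therefore
\[
|\tilde T^{(j)}|\le C\varrho^2(C\varrho)^jj!\,M_{j+7},\qquad|\tilde\cJ^{(j)}|\le C(C\varrho)^jj!\,M_{j+7}.
\]
Moreover, $\tilde T\ge2c|v|^2-C_1r^2$. Apply Lemma \ref{calc} (iii) with $L=C\varrho^2$ and a constant $\eta$ so small that $\eta L\le c|v|^2+r^2$. With Leibniz's rule, this gives
\[
|F^{(j)}(\ve)|\le C(C\varrho)^jj!\,M_{j+7}\,e^{-c|v|^2+(C_1+1)r^2}
\]
on the interval where $F$ is not cut off. Let $F_j$ be the Taylor coefficients of $F$ at $0$. Then, for all $\ve>0$,
\begin{equation}\label{tay}
\Bigl|F(\ve)-\sum_{j<2k}F_j\ve^j\Bigr|\le C(C\ve\varrho)^{2k}M_{2k+7}\,e^{-c|v|^2+(C_1+1)r^2}.
\end{equation}
Inside that interval this is Taylor's formula. Outside it, $\ve\varrho\ge\min(\delta,\delta_2)$, and we bound the sum term by term.

We have $\varrho^{2k}\le k!\,\eta^{-k}e^{\eta\varrho^2}$ for every $\eta>0$. By \eqref{fixE}, the right side of \eqref{tay} thus has integral at most $C^{k+1}k!M_{2k+7}\hbar^k$ with respect to $dv\,d\mathbb P$. Replacing $(v,\bz)$ by $(-v,(-1)\bz)$ turns $F(\ve)$ into $F(-\ve)$. So the odd coefficients have integral zero. Set
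\[
\alpha_j(\theta)=(2\pi)^{-N/2}\int\E[F_{2j}]\,dv .
\]
Since $e^{-c'/\hbar}\le k!(\hbar/c')^k$, the exponentially small errors in \eqref{resc} and in Proposition \ref{local} can be absorbed. This proves \eqref{mainA} for $t\le t_0$, with $t_0$ independent of $k$. For $t_0\le t\le1$, it follows from \eqref{KS} and the bound $|\alpha_j|\le C^{j+1}j!M_{2j+7}$ after enlarging $C$.

Finally, $\theta$ enters only through $\mu=\theta\ve^2$. Hence $\tilde T(0)+\beta\theta$ is free of $\theta$, where $\beta=-\partial_\mu S(m_0,h_{m_0},0)$. For $j\ge1$, the $j$th Taylor coefficient of $\tilde T$ is a polynomial in $\theta$ of degree at most $\lfloor j/2\rfloor+1\le j$. For $j\ge0$, that of $\tilde\cJ$ has degree at most $j/2$. So $e^{-\beta\theta}F_j$ is a polynomial of degree at most $j$. Since $F_0>0$, the proof is complete. \qed

\subsection{Borel transform of the amplitude}

For the rest of this section, $M_j\equiv1$. Then $\cM$ and $f$ are real analytic.

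\begin{lm}\label{borel}
There is a holomorphic function $\hat A(m,x,\theta)$ on $U\times\{|x|<2R_0\}\times\mathbb C$ such that
\[
A(m,\hbar,\theta)=\frac1\hbar\int_0^{R_0}e^{-x/\hbar}\hat A(m,x,\theta)\,dx+O(\hbar^{-1/2}e^{-R_0/\hbar}),
\]
uniformly for $m\in\cM$ and bounded real $\theta$. It is bounded when $(x,\theta)$ stays in a compact set. For real arguments it is real, and $\hat A(m,0,\theta)>0$.
\end{lm}

\begin{proof}
The function $\Psi$ is holomorphic for $|\ve|r\le2\delta$, and $|\Psi|\le Ce^{C_1r^2}$ there. Its Taylor coefficients $\Psi_j$ are holomorphic in $(m,\theta)$ and satisfy $|\Psi_j|\le C(r/2\delta)^je^{C_1r^2}$. Summing a geometric series in each of the cases $\ve r<\delta$ and $\ve r\ge\delta$, we get
\[
\Bigl|\Psi1_{\{\ve r<\delta\}}-\sum_{j<2k}\Psi_j\ve^j\Bigr|\le2C\Bigl(\frac{\ve r}\delta\Bigr)^{2k}e^{C_1r^2}
\le2C\,k!\Bigl(\frac\hbar{2R_0}\Bigr)^ke^{(C_1+2R_0/\delta^2)r^2}.
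\]
The right side is integrable by \eqref{fixE}. The odd coefficients have mean zero by symmetry. With $A_j=\E[\Psi_{2j}]$ we obtain, locally uniformly in $\theta$,
\begin{equation}\label{gev}
|A_k|\le\frac{C\,k!}{(2R_0)^k},\qquad\Bigl|A-\sum_{j<k}A_j\hbar^j\Bigr|\le C\,k!\Bigl(\frac\hbar{2R_0}\Bigr)^k .
\end{equation}
The first bound also holds for $m\in U$ and complex $\theta$.

Set $\hat A=\sum_jA_jx^j/j!$. By the first bound in \eqref{gev}, for all $x>0$,
\[
\Bigl|\hat A\,1_{\{x<R_0\}}-\sum_{j<k}A_j\frac{x^j}{j!}\Bigr|\le2C\Bigl(\frac x{R_0}\Bigr)^k .
\]
Integrate this against $\hbar^{-1}e^{-x/\hbar}dx$ over $(0,\infty)$, and use the second bound in \eqref{gev}. The error in the lemma is then at most $Ck!(\hbar/R_0)^k$ for every $k$. It remains to take $k=\lfloor R_0/\hbar\rfloor$ and to use Stirling's formula.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}\label{s53}

An analytic function takes only finitely many critical values on a compact set. By Lemma \ref{phase}, $\Sigma\cap[s_0,R_0]$ is therefore finite. For $s<R_0$, define
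\begin{equation}\label{defW}
G_\theta(s)=\int_{\{f\le s\}}\hat A(m,s-f(m),\theta)\,dm,\qquad W_\theta=(2\pi)^{-N/2}\,\partial_s^\ell G_\theta .
\end{equation}
The derivative is taken in the sense of distributions. Clearly $W_\theta$ is holomorphic in $\theta$, real for real $\theta$, and zero below $s_0$.

\medskip\noindent
{\it Proof of {\rm (i)}.} Let $s'<R_0$ with $s'\notin\Sigma$. The flow $\varphi_\tau$ of $\nabla f/|\nabla f|^2$ is analytic near the compact level set $f^{-1}(s')$. For $s$ near $s'$,
\begin{align*}
G_\theta(s)={}&\int_{\{f\le s'\}}\hat A(m,s-f(m),\theta)\,dm\\
&+\int_0^{s-s'}\!\int_{f^{-1}(s')}\hat A(\varphi_\tau(m),s-s'-\tau,\theta)\,j(\tau,m)\,dm\,d\tau ,
\end{align*}
where the inner integral is with respect to surface measure and $j$ is an analytic Jacobian. Both terms are analytic in $(s,\theta)$, because $\hat A$ is holomorphic in the whole disc $|x|<2R_0$.

Let $s_0<R<R'<R_0$ with $[R,R']\cap\Sigma=\emptyset$. Insert Lemma \ref{borel} into \eqref{defP}, put $s=f(m)+x$, and discard the region $s>R'$. Since $N-n=2\ell$, we get
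\[
\hbar^{n/2}P(\hbar,\theta)=(2\pi)^{-N/2}\hbar^{-\ell-1}\int_{-\infty}^{R'}e^{-s/\hbar}G_\theta(s)\,ds+O(e^{-R/\hbar}).
\]
Integrate by parts $\ell$ times. The boundary terms at $R'$ are $O(e^{-R/\hbar})$, and so is $\hbar^{-1}\int_R^{R'}e^{-s/\hbar}W_\theta\,ds$. Thus, uniformly for bounded real $\theta$,
\begin{equation}\label{PW}
\hbar^{n/2}P(\hbar,\theta)=\frac1\hbar\int_{-\infty}^Re^{-s/\hbar}W_\theta(s)\,ds+O(e^{-R/\hbar}).
\end{equation}
With Proposition \ref{local}, this gives \eqref{mainB} for $R<R_0$.

It remains to show that $W_\theta$ does not depend on our choices. We use the following classical fact. If a compactly supported distribution has a Laplace transform $F(\lambda)=O(e^{-R\lambda})$ as $\lambda\to+\infty$, then it vanishes on $(-\infty,R)$. Indeed, $e^{R\lambda}F(\lambda)$ is of exponential type, and it is polynomially bounded on the imaginary axis and on the positive axis. By the Phragm\'en-Lindel\"of principle in two quadrants, it is polynomially bounded for $\operatorname{Re}\lambda\ge0$. The Paley-Wiener theorem then applies.

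By this fact, \eqref{PW} and the second part of Proposition \ref{local}, two constructions give the same $W_\theta$ on their common domain. This holds for real $\theta$, and hence for all $\theta$. Letting $R_0\nearrow s_*$, we obtain $W_\theta$ on $(-\infty,s_*)$.

\medskip\noindent
{\it Proof of {\rm (ii)}.} We use the theorem of Comte, Lion and Rolin \cite{clr}; see also \cite[Theorem 1.3]{cm}. It states that a parameter integral of an integrable globally subanalytic function is a polynomial in globally subanalytic functions and logarithms of such functions. Recall also that a globally subanalytic function of one variable has a convergent Puiseux series on each side of every point.

Take $R_0>c$. We treat the right side of $c$; the left side is the same. Let $X$ be the Banach space of bounded holomorphic functions on $U\times\{|x|<3R_0/2\}$. For $g\in X$, define $G[g]$ by the integral in \eqref{defW} with $g$ in place of $\hat A$. Cut the compact set $\{f\le R_0\}$ into finitely many subanalytic pieces, each relatively compact in a chart. The two facts above then show that, for some integer $j=j(g)>1/(R_0-c)$,
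\begin{equation}\label{puis}
G[g](c+x)=\sum_{0\le k,l<j}x^{k/j-j}(\log x)^l\,g_{kl}(x)\qquad(0<x<1/j).
\end{equation}
Here the $g_{kl}$ are bounded and holomorphic in $|x|<1/j$. For given $j$ they are unique.

We show that one $j$ serves for all $g$. Let $X_j$ be the Banach space of all tuples $(g,(g_{kl}))$ which satisfy \eqref{puis}. The images of the injections $X_j\to X$ cover $X$. By Baire's theorem and the open mapping theorem, one of them is an isomorphism. For this $j$, the $g_{kl}$ depend linearly and continuously on $g$. Since $\theta\mapsto\hat A(\cdot,\cdot,\theta)$ is an entire $X$-valued function, (ii) follows by differentiating \eqref{puis} $\ell$ times.

\medskip\noindent
{\it Proof of {\rm (iii)}.} By Lemma \ref{phase}, the geodesics $\gamma$ of energy $c$ correspond to non-degenerate critical points $m_\gamma$ in a compact set. So there are finitely many. Let $\theta$ be real. Let $\chi$ be a cut-off function which equals $1$ near $c$ and has small support. Then
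\[
\int e^{-i\tau s}\chi G_\theta\,ds=\int_\cM e^{-i\tau f(m)}\int_0^\infty e^{-i\tau x}\chi(f(m)+x)\hat A(m,x,\theta)\,dx\,dm .
\]
Integration by parts expands the inner integral in powers of $1/(i\tau)$. The coefficients are smooth and supported in $f^{-1}(\operatorname{supp}\chi)$, and the first term is $\chi(f)\hat A(m,0,\theta)/(i\tau)$. Apply the stationary phase formula \cite[Section 7.7]{ho} to each term. As $|\tau|\to\infty$, we get
\[
\int e^{-i\tau s}\chi G_\theta\,ds\sim(2\pi)^{N/2}e^{-i\tau c}\sum_\gamma(i\operatorname{sgn}\tau)^{\operatorname{ind}\gamma}\sum_{k\ge0}\frac{a_{\gamma,k}}{(i\tau)^{\ell+k+1}},
\]
where
\[
a_{\gamma,0}=\alpha_\gamma(\theta):=(2\pi)^{-n/2}\,|\det\nabla^2f(m_\gamma)|^{-1/2}\,\hat A(m_\gamma,0,\theta)>0 .
\]
Away from $\tau=0$, the Fourier transforms of $1_{\{x>0\}}x^k/k!$ and $-\pi^{-1}x^k\log|x|/k!$ are $(i\tau)^{-k-1}$ and $i\operatorname{sgn}\tau\,(i\tau)^{-k-1}$. Hence, up to a function of arbitrarily high finite smoothness, $G_\theta(c+x)$ is a finite combination of these functions with $k\ge\ell$. It follows that $W_\theta$ is locally integrable near $c$, and that on both sides of $c$
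\[
W_\theta(c+x)\sim\sum_{k\ge0}\bigl(b_{1,k}1_{\{x>0\}}-\pi^{-1}b_{2,k}\log|x|+b_{3,k}\bigr)x^k,
\]
with $b_{1,0}+ib_{2,0}=\sum_\gamma i^{\operatorname{ind}\gamma}\alpha_\gamma(\theta)$. This asymptotic expansion must agree with the convergent ones in (ii). So the three power series converge and represent $W_\theta$. By (ii) and the identity theorem, the formula extends to complex $\theta$.

\medskip\noindent
{\it Proof of {\rm (iv)}.} Since $W_\theta$ vanishes below $s_0$, (iii) gives $W_\theta=1_{\{s>s_0\}}g_1$ near $s_0$. For fixed $\theta\in[0,1]$, apply Watson's lemma to \eqref{PW} and compare with the expansion of \eqref{resc}. This gives $\partial_s^kg_1(s_0,\theta)=\alpha_k(\theta)$. Both sides are entire in $\theta$. \qed

\section{Optimality}\label{s6}

\subsection{Wiener integrals}

In this section $\cH$ denotes the Cameron-Martin space of a one-dimensional fBm $w$. Let $\tilde\cH$ be the space of deterministic integrands on $[0,1]$, with $\|x\|_\sim^2=\E[(\int_0^1x\,dw)^2]$. Let $|\cdot|_\nu$ be the homogeneous $L^2$-Sobolev norm of order $\nu$ on $\R$. We recall some standard facts.

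If $x$ is extended by zero, then $\|x\|_\sim$ is a constant multiple of $|x|_{1/2-H}$. Thus $\|x\|_\sim^2=\la x,\mathcal Lx\ra_{L^2}$, where $\mathcal L$ is a positive multiple of $(-\partial^2)^{1/2-H}$. H\"older functions of order greater than $1/2-H$ embed continuously in $\tilde\cH$. Since $H>1/4$, they include the elements of $\cH$ and the paths of $w$.

The formula $(\mathcal Rx)_s=\la x,1_{[0,s]}\ra_\sim$ defines an isometry of $\tilde\cH$ onto $\cH$. For the H\"older functions above and for step functions, $\la\mathcal Rx,h\ra_\cH=\int x\,dh$. By duality,
\begin{equation}\label{dual}
\|k-k(0)\|_\cH\le C|k|_{1/2+H}\qquad(k\in C_c^\infty(\R)).
\end{equation}
Put $\omega=\mathcal R1$, that is, $\omega_s=\frac12(1+s^{2H}-(1-s)^{2H})$. It increases from $0$ to $1$. The bridge $\hat w=w-w_1\omega$ is independent of $w_1$. Its Cameron-Martin space is $\cH_0=\{h\in\cH\mid h_1=0\}=\omega^\perp$.

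Let $x_s$ be a smooth function of $w^1_s$. Given $w^1$, the rough integral $\int_0^1x\,dw^2$ is centered Gaussian with variance $\|x\|_\sim^2$. Indeed, its piecewise linear approximations are Wiener integrals of step functions which converge to $x$ in $\tilde\cH$.

\subsection{Proof of Theorem \ref{thmC} (i)}

We use Bang's construction \cite{bang}. Put $N_j=j!M_j$ and $r_j=N_{j+1}/N_j$. By log-convexity, $N_lr_l^{j-l}\le N_j$ for all $j$ and $l$. Hence
\[
g(x)=\sum_{l\ge0}N_l(2r_l)^{-l}(1-\cos2r_lx)
\]
satisfies $|g^{(j)}|\le2^{j+2}N_j$. Also $g\ge0$, $g(x)=O(x^2)$, and $|g^{(2k)}(0)|\ge N_{2k}$ for $k\ge1$.

For $\eta\in[0,1]$, take on $\R^3$
\[
V_1=\partial_1,\quad V_2=(1+\eta g(y^1))\partial_2,\quad V_3=\partial_3,\qquad a=0,\quad a'=(0,0,1).
\]
With $\bar\gamma=(0,0,\omega)$, we have $I(h)=\frac12+I(h-\bar\gamma)$ on $K$. So {\bf (A2)} and {\bf (A3)} hold. Conditioning on $w^1$, we find
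\[
p_t(a,a')=(2\pi\hbar)^{-3/2}e^{-1/(2\hbar)}\,\E\bigl[\|1+\eta g(\ve\hat w)\|_\sim^{-1}\bigr].
\]
The norm is at least $\int(1+\eta g(\ve\hat w))\,d\omega\ge1$, and its $\ve$-derivatives have all moments. So we may expand under the expectation. This shows that $\alpha_k$ is a polynomial in $\eta$ of degree at most $k$, and that for $k\geq1$
\[
\bigl|\partial_\eta\alpha_k|_{\eta=0}\bigr|=(2\pi)^{-3/2}\frac{|g^{(2k)}(0)|}{2^kk!}\int_0^1(\E\hat w_s^2)^k\,d\omega_s\ge c^k\,k!\,M_{2k}.
\]
By Markov's inequality for polynomials, $\sup_{[0,1]}|\alpha_k|\ge c^kk!M_{2k}/(2k^2)$. By Remez's inequality, the set of $\eta$ with $|\alpha_k|\ge8^{-k}\sup_{[0,1]}|\alpha_k|$ has measure at least $1/2$. Some $\eta$ therefore belongs to infinitely many of these sets. \qed

\subsection{Proof of Theorem \ref{thmC} (ii)}

The map $x=\tan(u/2)$, $z=(1+x^2)\tan(v/2)$ is a diffeomorphism from $(-\pi,\pi)^2$ onto $\R^2$. It sends $V_1$ and $V_2$ to the Grushin fields $\partial_x$ and $x\partial_z$, and it sends $a$ to $(1,0)$. We work in these coordinates, with $a'=(x_1,z_1)$. This multiplies $p_t(a,a')$ by a constant.

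Let $\iota:\cH_0\to\tilde\cH$ be the inclusion. The covariance of $\hat w$ in $\tilde\cH$ is $\Gamma=\iota\iota^*$. It is of trace class, with eigenvalues $\tau_1\ge\tau_2\ge\cdots$. Put $\bar x=1+(x_1-1)\omega$ and
\[
D(\zeta)=\prod_j(1+\zeta^2\tau_j)^{-1/2},\qquad Q(\zeta)=\frac{\zeta^2}2\la\bar x,(1+\zeta^2\Gamma)^{-1}\bar x\ra_\sim .
\]
Set $\psi(\zeta)=Q(\zeta)+iz_1\zeta$. Given that the first coordinate ends at $x_1$, its path is $\bar x+\ve\hat w$. The second coordinate is then conditionally Gaussian with variance $\hbar\|\bar x+\ve\hat w\|_\sim^2$. With $\lambda=1/\hbar$, its characteristic function at $\lambda\xi$, averaged over $\hat w$, is $D(\xi)e^{-\lambda Q(\xi)}$. Fourier inversion gives
\begin{equation}\label{grushin}
p_t(a,a')=\Bigl(\frac\lambda{2\pi}\Bigr)^{3/2}e^{-\lambda(x_1-1)^2/2}F(\lambda),\qquad F(\lambda)=\int_\R e^{-\lambda\psi(\xi)}D(\xi)\,d\xi .
\end{equation}

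\begin{lm}\label{DQ}
For real $\xi$, we have $D(\xi)\le C\exp(-c|\xi|^{1/(2H)})$ and $0\le Q(\xi)\le C|\xi|$.
\end{lm}

\begin{proof}
Fix a non-zero $\chi\in C_c^\infty((0,1))$. For $b\in\R^j$, put $k(s)=\sum_{l<j}b_l\chi'(js-l)$. The summands and their primitives have disjoint supports, so $|k|_\nu=C_\nu j^{\nu-1/2}|b|$ for $\nu=-1,0,1$. By log-convexity in $\nu$, $|k|_\nu$ is comparable to $j^{\nu-1/2}|b|$ for $0\le\nu\le1$. With \eqref{dual}, this gives $\|k\|_\sim\ge cj^{-2H}\|k\|_\cH$ on a $j$-dimensional subspace of $\cH_0$. By the min-max principle, $\tau_j\ge cj^{-4H}$. The bound for $D$ follows by keeping the factors with $\xi^2\tau_j\ge1$.

Next, $2Q(\xi)=\min_{k\in\cH_0}\{\|k\|_\cH^2+\xi^2\|\bar x+k\|_\sim^2\}$. For $|\xi|\le1$, take $k=0$. For $|\xi|>1$, let $\chi_0\in C_c^\infty((-1,1))$ with $\chi_0(0)=1$, and choose $k$ so that
\[
(\bar x+k)(s)=\chi_0(s/\eta)+x_1\chi_0((s-1)/\eta),\qquad\eta^{2H}=1/|\xi| .
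\]
By scaling and \eqref{dual}, $\|k\|_\cH\le C\eta^{-H}$ and $\|\bar x+k\|_\sim\le C\eta^H$.
\end{proof}

\begin{lm}\label{A23}
There is $x_1\in\{1,2\}$ such that {\bf (A2)} and {\bf (A3)} hold for every $z_1>0$.
\end{lm}

\begin{proof}
Let $e\ne0$ satisfy $\Gamma e=\tau_1e$. Then $e\in\cH_0$, and $\la e,k\ra_\sim=\tau_1\la e,k\ra_\cH$ for $k\in\cH_0$. We first show, by an argument of Pohozaev type, that $\la e,1\ra_\sim$ and $\la e,\omega\ra_\sim$ are not both zero.

Suppose they are. Then the identity above holds for all $k\in\cH$, and $\tilde e=\mathcal Re$ vanishes at $0$ and $1$. Take $k=\mathcal R1_{[0,s]}$ and integrate by parts:
\[
\tau_1e_s=\int k\,d\tilde e=-\int\tilde e\,dk=-(\mathcal R\tilde e)_s .
\]
Extend $e$ and $\tilde e$ by zero. They have finite $2$-variation, so they belong to every Sobolev space of order less than $1/2$. Since $1-2H<1/2$, both $\mathcal Le$ and $\mathcal L\tilde e$ are in $L^2$. On $(0,1)$ we have
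\[
\tilde e'=\mathcal Le,\qquad\tau_1e'=-\mathcal L\tilde e .
\]
In particular $e,\tilde e\in W^{1,2}(\R)$. Differentiating $\|e(\eta\,\cdot)\|_\sim^2=\eta^{-2H}\|e\|_\sim^2$ at $\eta=1$ gives $\int se'\mathcal Le\,ds=-H\|e\|_\sim^2$. The same holds for $\tilde e$. Hence
\[
-H\|e\|_\sim^2=\int_0^1s\,e'\tilde e'\,ds=H\tau_1^{-1}\|\tilde e\|_\sim^2,
\]
which is impossible. We can therefore choose $x_1\in\{1,2\}$ with $\la\bar x,e\ra_\sim\ne0$.

An element of $K$ has the form $((x_1-1)\omega+k,\,h)$, where $k\in\cH_0$ and $\int(\bar x+k)dh=z_1$. For $0<\mu<\tau_1^{-1/2}$, the quadratic functional
\[
I_\mu(k,h)=\tfrac12\|k\|_\cH^2+\tfrac12\|h\|_\cH^2-\mu\int(\bar x+k)\,dh
\]
is uniformly convex on $\cH_0\times\cH$. At its minimizer, $h=\mu\mathcal R(\bar x+k)$ and $\bar x+k=(1-\mu^2\Gamma)^{-1}\bar x$. So there
\[
\int(\bar x+k)\,dh=\mu\|(1-\mu^2\Gamma)^{-1}\bar x\|_\sim^2 .
\]
Since $\la\bar x,e\ra_\sim\ne0$, the right side takes every positive value. Choose $\mu$ so that it equals $z_1$. The minimizer then defines a point $\bar\gamma\in K$. On $K$, the difference $I-I_\mu$ is constant. Hence $I\ge I(\bar\gamma)+c\|\cdot-\bar\gamma\|^2$ on $K$, which gives {\bf (A2)} and {\bf (A3)}.
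\end{proof}

We now finish the proof. Fix $x_1$ as in Lemma \ref{A23}. Since $H<1/2$, we can fix $\vartheta$ with $\pi H<\vartheta<\pi/2$. Let $\mathcal S=\{|\arg\zeta|<\vartheta\}$. On $\mathcal S$, the functions $D$ and $Q$ are holomorphic, and $D$ has no zeros. For $\zeta\in\mathcal S$ and $\tau\ge0$, we have $|1+\zeta^2\tau|\ge(1+|\zeta|^2\tau)\cos\vartheta$. The spectral theorem and Lemma \ref{DQ} give $|Q'(\zeta)|\le CQ(|\zeta|)/|\zeta|\le C$ on $\mathcal S$.

Choose $z_1$ so large that $|Q'|\le\frac12z_1\cos\vartheta$ on $\mathcal S$. Then, for $\zeta,\zeta'\in\mathcal S$,
\begin{equation}\label{psi}
|\psi(\zeta)-\psi(\zeta')|\ge\tfrac12z_1|\zeta-\zeta'|,\qquad\operatorname{Im}\psi(\zeta)\ge\tfrac12z_1|\zeta|\cos\vartheta .
\end{equation}
Moreover, $\operatorname{Re}\psi(\zeta)\le-z_1|\zeta|/4$ when $\arg\zeta$ is close to $\pi/4$.

Suppose that the density has an extension of exponential type. By \eqref{grushin}, there are $c,L>0$ such that $F$ is holomorphic near $\{\operatorname{Re}\lambda\ge c\}$ and $|F(c+\lambda)|\le Ce^{L|\lambda|}$ for $\operatorname{Re}\lambda\ge0$. Let $\operatorname{Re}u<-2L$ and $\operatorname{Im}u>2L$. Fubini's theorem and a rotation of the contour give
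\[
\int_\R\frac{e^{-c\psi(\xi)}D(\xi)}{\psi(\xi)-u}\,d\xi=\int_0^\infty e^{\lambda u}F(c+\lambda)\,d\lambda=\int_0^{i\infty}e^{\lambda u}F(c+\lambda)\,d\lambda .
\]
Call the last integral $\mathcal E(u)$. It is holomorphic and bounded on the whole half-plane $\operatorname{Im}u>2L$. By \eqref{psi}, $\mathcal E\circ\psi$ is holomorphic and bounded on $\mathcal S'=\mathcal S\cap\{|\zeta|>r_0\}$ if $r_0$ is large.

For $\zeta\in\mathcal S'\setminus\R$, put
\[
\mathcal C(\zeta)=\int_\R\frac{e^{-c\psi(\xi)}D(\xi)}{\psi(\xi)-\psi(\zeta)}\,d\xi .
\]
Use the first inequality of \eqref{psi} for $\xi>0$, and the second for $\xi\le0$, where $\operatorname{Im}\psi(\xi)\le0$. They show that $\mathcal C$ is holomorphic and that $|\mathcal C(\zeta)|\le C/|\operatorname{Im}\zeta|$. Near the ray $\arg\zeta=\pi/4$ we have $\mathcal C=\mathcal E\circ\psi$, so this holds on the upper half of $\mathcal S'$. Continue it across the positive axis. By the residue theorem,
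\[
\mathcal E(\psi(\zeta))=\mathcal C(\zeta)+2\pi i\,\frac{e^{-c\psi(\zeta)}D(\zeta)}{\psi'(\zeta)}\qquad(\zeta\in\mathcal S',\ \operatorname{Im}\zeta<0).
\]
Hence $|D(\zeta)|\le Ce^{C|\zeta|}$ for $-\vartheta<\arg\zeta\le-\pi/4$. By conjugation, the same holds for $\pi/4\le\arg\zeta<\vartheta$. For $|\arg\zeta|\le\pi/4$ we have $|D|\le1$.

Thus $C(1+\operatorname{Re}\zeta)-\log|D(\zeta)|$ is a positive harmonic function on $\mathcal S$ for a large $C$. Map $\mathcal S$ onto a half-plane by $\zeta\mapsto\zeta^{\pi/(2\vartheta)}$. Harnack's inequality shows that this function is $O(\xi^{\pi/(2\vartheta)})$ along the positive axis. By Lemma \ref{DQ}, it is at least a positive multiple of $\xi^{1/(2H)}$ for large $\xi$. Since $\pi/(2\vartheta)<1/(2H)$, this is a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{as} Albeverio, S.; Smii, B.; Borel summation of the small time expansion of some SDE's driven by Gaussian white noise. arXiv:1810.13158.

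\bibitem{bang} Bang, T.; Om quasi-analytiske Funktioner. Thesis, University of Copenhagen, 1946.

\bibitem{bbn} Barilari, D.; Boscain, U.; Neel, R. W.; Small-time heat kernel asymptotics at the sub-Riemannian cut locus. J. Differential Geom. 92 (2012), 373--416.

\bibitem{bo} Baudoin, F.; Ouyang, C.; Small-time kernel expansion for solutions of stochastic differential equations driven by fractional Brownian motions. Stochastic Process. Appl. 121 (2011), 759--792.

\bibitem{ba} Ben Arous, G.; D\'eveloppement asymptotique du noyau de la chaleur hypoelliptique hors du cut-locus. Ann. Sci. \'Ecole Norm. Sup. (4) 21 (1988), 307--331.

\bibitem{bi} Bismut, J.-M.; Large deviations and the Malliavin calculus. Birkh\"auser, Boston, 1984.

\bibitem{bg} Boedihardjo, H.; Geng, X.; Lipschitz-stability of controlled rough paths and rough differential equations. arXiv:2009.13084.

\bibitem{ch} Chazarain, J.; Formule de Poisson pour les vari\'et\'es riemanniennes. Invent. Math. 24 (1974), 65--82.

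\bibitem{cm} Cluckers, R.; Miller, D. J.; Stability under integration of sums of products of real globally subanalytic functions and their logarithms. Duke Math. J. 156 (2011), 311--348.

\bibitem{cdv} Colin de Verdi\`ere, Y.; Spectre du laplacien et longueurs des g\'eod\'esiques p\'eriodiques. II. Compositio Math. 27 (1973), 159--184.

\bibitem{clr} Comte, G.; Lion, J.-M.; Rolin, J.-P.; Nature log-analytique du volume des sous-analytiques. Illinois J. Math. 44 (2000), 884--888.

\bibitem{er} Ellis, R. S.; Rosen, J. S.; Laplace's method for Gaussian integrals with an application to statistical mechanics. Ann. Probab. 10 (1982), 47--66.

\bibitem{fo} Friz, P.; Oberhauser, H.; A generalized Fernique theorem and applications. Proc. Amer. Math. Soc. 138 (2010), 3679--3688.

\bibitem{fv06} Friz, P.; Victoir, N.; A variation embedding theorem and applications. J. Funct. Anal. 239 (2006), 631--637.

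\bibitem{fvbk} Friz, P.; Victoir, N.; Multidimensional stochastic processes as rough paths. Cambridge University Press, 2010.

\bibitem{gu} Gubinelli, M.; Ramification of rough paths. J. Differential Equations 248 (2010), 693--721.

\bibitem{ha} Harg\'e, T.; Borel summation of the small time expansion of the heat kernel. The scalar potential case. arXiv:1301.7742.

\bibitem{ho} H\"ormander, L.; The analysis of linear partial differential operators. I. Springer, Berlin, 1983.

\bibitem{ina1} Inahama, Y.; Short time kernel asymptotics for Young SDE by means of Watanabe distribution theory. J. Math. Soc. Japan 68 (2016). arXiv:1110.2604.

\bibitem{ina2} Inahama, Y.; Short time kernel asymptotics for rough differential equation driven by fractional Brownian motion. Electron. J. Probab. 21 (2016). arXiv:1403.3181.

\bibitem{in} Inahama, Y.; Naganuma, N.; Asymptotic expansion of the density for hypoelliptic rough differential equation. Nagoya Math. J. 243 (2021). arXiv:1902.05219.

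\bibitem{it} Inahama, Y.; Taniguchi, S.; Short time full asymptotic expansion of hypoelliptic heat kernel at the cut locus. Forum Math. Sigma 5 (2017). arXiv:1603.01386.

\bibitem{ka} Kannai, Y.; Off diagonal short time asymptotics for fundamental solutions of diffusion equations. Comm. Partial Differential Equations 2 (1977), 781--830.

\bibitem{ks} Kusuoka, S.; Stroock, D. W.; Asymptotics of certain Wiener functionals with degenerate extrema. Comm. Pure Appl. Math. 47 (1994), 477--501.

\bibitem{llt} Li, S.; Li, Y.; Tang, X.; Heat kernel and resurgence. arXiv:2606.21909.

\bibitem{mal} Malgrange, B.; Int\'egrales asymptotiques et monodromie. Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 405--430.

\bibitem{mol} Molchanov, S. A.; Diffusion processes and Riemannian geometry. Russian Math. Surveys 30 (1975), 1--63.

\bibitem{ns} Neel, R. W.; Sacchelli, L.; Uniform, localized asymptotics for sub-Riemannian heat kernels, their logarithmic derivatives, and associated diffusion bridges. arXiv:2012.12888.

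\bibitem{rez} Rezende, J.; The method of stationary phase for oscillatory integrals on Hilbert spaces. Comm. Math. Phys. 101 (1985), 187--206.

\bibitem{ta} Tang, X.; Resurgence and complex geodesics for the Heisenberg heat kernel. arXiv:2609.23608.

\bibitem{wa} Watanabe, S.; Analysis of Wiener functionals (Malliavin calculus) and its applications to heat kernels. Ann. Probab. 15 (1987), 1--39.

\bibitem{ya} Yamanaka, T.; Inverse map theorem in the ultra-$F$-differentiable class. Proc. Japan Acad. Ser. A 65 (1989), 199--202.

\end{thebibliography}
\end{document}
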